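\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[a4paper,total={450pt,675pt}]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\newcommand{\X}{\mathbb X}
\newcommand{\R}{\mathbb R}
\newcommand{\Sl}{\mathbb S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Large data scattering on symmetric spaces]{Large data scattering at every positive speed for the nonlinear Schr\"odinger equation on symmetric spaces of any rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe large solutions of the nonlinear Schr\"odinger equation on non-compact Riemannian symmetric spaces of any rank. No smallness, symmetry or decay is imposed on the data, and the nonlinearity may be focusing. We prove that a bounded global solution converges to a free wave outside every cone $|x|\le\e t$. In dimension at most ten this holds in the energy space for all subcritical powers. In every dimension it holds for all powers if the solution is bounded in $H^s$ with $s>d/2$. In higher rank, the solution is moreover asymptotic in $L^2$ to a free wave plus finitely many non-radiating profiles, all of zero speed. In Euclidean space, travelling solitons rule out both statements. The proof combines dispersive estimates, the multiplicative ergodic theorem, a Fourier decomposition along a unipotent flow, and Carleman estimates with Busemann weights.
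\end{abstract}

\keywords{non-compact symmetric space, nonlinear Schr\"odinger equation, large data scattering, non-radiating solution, Carleman estimate}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Large solutions}
Consider the semilinear Schr\"odinger equation
\begin{equation}\tag{NLS}\label{NLS}
i\partial_tu+\Delta u=F(u),
\end{equation}
where, for some $\gamma>1$,
\begin{equation}\label{F}
F(0)=0,\qquad |F(u)-F(v)|\le C_F\,(|u|^{\gamma-1}+|v|^{\gamma-1})\,|u-v|,\qquad \im\{F(u)\bar u\}=0 .
\end{equation}
We first recall the picture on $\R^d$. The focusing equation has standing waves, and the Galilean transform
\[
u(t,x)\longmapsto e^{i\langle v,x\rangle/2-i|v|^2t/4}\,u(t,x-vt)
\]
gives them any velocity $v$. The soliton resolution conjecture predicts that a typical bounded solution splits into a free wave and finitely many solitons, each with its own velocity. For non-integrable equations, Tao \cite{Tao07} obtained in dimension $d\ge5$ a decomposition into a free wave and a part which is compact modulo translations. See \cite{LiSo25,HJW26} for more recent work on the free part of large solutions.

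Now let $\X$ be a Riemannian symmetric space of non-compact type. Linear waves disperse more strongly on $\X$ than on $\R^d$. This was shown on hyperbolic spaces in \cite{BCS08,AnPi09,IoSt09}, and in any rank by Anker, Meda, Pierfelice, Vallarino and Zhang \cite{AMPVZ}. These works deduce scattering for small data or for defocusing nonlinearities, including small powers. For the focusing equation on hyperbolic spaces, a dichotomy below the ground state is proved in \cite{BaDu15}. Scattering cannot hold in general, since standing waves exist \cite{MaSa08,ChMa10,CMMT14}.

The remaining question is what the geometry does to a large solution which does not scatter. In particular, can such a solution carry a soliton along a geodesic? The travelling waves constructed on manifolds in \cite{Muk18} follow bounded Killing fields, and $\X$ has none. On the other hand, a space of higher rank contains Euclidean flats, along which one might expect the Galilean picture to survive. We show that it does not. Whatever the rank and the size of the data, \emph{only free waves travel at positive speed}.

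\subsection{Statements of main results}
Let $\X=G/K$ have dimension $d\ge2$ and rank $\ell$. We write $|x|$ for the distance from $x$ to the origin $o$. Throughout the paper we assume \eqref{F} and one of the following conditions on a Sobolev exponent $s$:
\begin{itemize}
\item[(A)] $s=1$, $\ (\gamma-1)(d-2)<4$, $\ (\gamma-1)(d-6)<2$ and $\ell\le5$;
\item[(B)] $s>d/2$, with no restriction on $\gamma$, $d$ or $\ell$.
\end{itemize}
If $d\le10$, the last two conditions in (A) are automatic, so that (A) is the whole energy-subcritical range. A \emph{bounded solution} on an interval $I$ is a distributional solution $u\in C(I;L^2(\X))$ of \eqref{NLS} with $\sup_I\|u(t)\|_{H^s}<\infty$.

\begin{theorem}[Scattering at positive speed]\label{T1}
Let $u$ be a bounded solution on $[0,\infty)$. There exists $u_+\in H^s(\X)$ such that, for every $\e>0$,
\[
\lim_{t\to+\infty}\ \|u(t)-e^{it\Delta}u_+\|_{L^2(\{|x|\ge\e t\})}=0 .
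\]
\end{theorem}

\begin{remark}
Standing waves show that one cannot take $\e=0$. Travelling solitons show that the statement is false on $\R^d$.
\end{remark}

Our second result describes what stays inside the cones. A bounded solution $U$ on $\R$ is called \emph{non-radiating} if $e^{-it\Delta}U(t)$ tends weakly to $0$ in $L^2$, both as $t\to+\infty$ and as $t\to-\infty$. Standing waves are examples.

\begin{theorem}[Asymptotic decomposition]\label{T2}
Let $u$ and $u_+$ be as above and let $t_n\to+\infty$. Along a subsequence, there are finitely many non-radiating solutions $U^j$ and elements $g^j_n\in G$ such that
\begin{equation}\label{dec}
u(t_n)=e^{it_n\Delta}u_++\sum\nolimits_jU^j\big(0,(g_n^j)^{-1}\,\cdot\,\big)+r_n,\qquad |g_n^jo|=o(t_n),
\end{equation}
where $r_n\to0$ in $L^r$ for $2<r<\frac{2d}{d-2}$. If $\ell\ge2$, then $r_n\to0$ in $L^2$.
\end{theorem}

\begin{remark}
The convergence in $L^2$ comes from the faster dispersion in higher rank. We do not prove that the profiles $U^j$ are standing waves, so Theorem \ref{T2} is not a full soliton resolution. The last two conditions in \textup{(A)} are used only in Lemma \ref{reg}, and we do not know whether they are needed.
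\end{remark}

Both theorems rest on the following result. Here and below, $o(|t|)$ denotes a function bounded by $\eta|t|+C_\eta$ for every $\eta>0$.

\begin{theorem}[Rigidity]\label{T3}
For every $M>0$ there exists $\e_0>0$ with the following property. Let $U$ be a non-radiating solution with $\sup_t\|U(t)\|_{H^s}\le M$, and let $(x_t)_{t\in\R}$ be a non-constant geodesic. Assume that, for some function $\vartheta(t)=o(|t|)$,
\[
\|U(t)\|_{L^2(B(x,1))}\le\e_0\qquad\text{whenever}\quad\dist(x,x_t)\ge\vartheta(t).
\]
Then $U=0$.
\end{theorem}

Here is the mechanism. Translation along the geodesic dilates some unipotent Killing field $Z$. The frequency of the solution with respect to $Z$ therefore drifts exponentially, although $Z$ commutes with $\Delta$. Each frequency band is excited only for a limited time, so in the absence of radiation it decays exponentially in time. A theorem of Paley--Wiener type converts this into super-exponential decay in space. Such decay is incompatible with the convexity of horospheres.

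Several tools come from earlier work. The use of the two Duhamel formulas follows \cite{Tao07}. The passage from polynomial to exponential weights is modelled on Froese and Herbst \cite{FrHe82}. The last step uses logarithmic convexity in the manner of Escauriaza, Kenig, Ponce and Vega \cite{EKPV11}; see also \cite{MSZ26} in negative curvature. A related effect, the radiative slowing of solitons on a lattice, is studied by asymptotic methods in \cite{OxBa07}.

\subsection{Consequences for the focusing equation}
Let $F(u)=-|u|^{\gamma-1}u$.
\begin{itemize}
\item If $d\le10$ and $1<\gamma<1+\frac4d$, conservation of mass and energy bounds the $H^1$ norm. Theorems \ref{T1} and \ref{T2} then hold for \emph{all} data in $H^1$. This covers, for instance, $SL(3,\R)/SO(3)$, $SL(4,\R)/SO(4)$ and $SL(3,\mathbb C)/SU(3)$.
\item If a bounded solution keeps a fixed amount of mass in a moving ball $B(x(t),1)$, then $|x(t)|=o(t)$.
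\item In particular, there is no travelling wave $e^{i\lambda t}\,Q(\exp(-tY)x)$ with $0\ne Q\in H^s$, if $\exp(tY)$ is the translation along a non-constant geodesic.
\end{itemize}

\subsection{Layout}
Section \ref{S2} collects the geometric and linear tools. Section \ref{S3} gives the basic properties of non-radiating solutions. The weighted estimates are proved in Section \ref{S4}, and Theorem \ref{T3} in Section \ref{S5}. Theorems \ref{T1} and \ref{T2} are deduced in Section \ref{S6}.

\section{Preliminaries}\label{S2}

We use the standard notation of \cite{Hel78}. We write $2^*=\frac{2d}{d-2}\in(2,\infty]$, $\langle t\rangle=(1+t^2)^{1/2}$ and $L=i\partial_t+\Delta$.

\subsection{Non-compact symmetric spaces}
Let $G$ be a connected non-compact semisimple Lie group with finite center, with Iwasawa decomposition $G=N(\exp\mathfrak a)K$. Let $\Sigma^+$ be the set of positive roots, $\mathfrak g_\alpha$ the root spaces, $\mathfrak a^+$ the open positive chamber, and $\rho$ the half sum of positive roots with multiplicities. The dimension at infinity is $D=\ell+2|\Sigma_r^+|$, where $\Sigma^+_r$ is the set of positive reduced roots. Notice that $D\ge3\ell$. We have $|go|\asymp\log\|\Ad g\|$ for $g\in G$.

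In the coordinates $x=n(\exp A)o$, the metric is
\begin{equation}\label{metric}
|dA|^2+\sum\nolimits_{\alpha\in\Sigma^+}e^{-2\langle\alpha,A\rangle}\,|(n^{-1}dn)_\alpha|^2 ,
\end{equation}
for suitable norms on the root spaces. Fix a unit vector $H_0\in\mathfrak a^+$, and set
\[
b(x)=-\langle H_0,A\rangle,\qquad h=\langle\rho,H_0\rangle,\qquad P=-i(\partial_b+h),
\]
where $\partial_b$ is the derivative along $\nabla b$. The Busemann function $b$ satisfies $|\nabla b|=1$ and $\Delta b=2h$, so $P$ is symmetric. Let $\nabla_N$ be the gradient along the $N$-orbits. By \eqref{metric},
\begin{equation}\label{hess}
\nabla^2b(\nabla w,\nabla\bar w)\asymp|\nabla_Nw|^2 .
\end{equation}
We have $\Delta=-P^2-h^2+\Delta_b$, where $\Delta_b$ is the Laplacian of the level sets of $b$. It commutes with functions of $b$. The metric of the level sets has $b$-derivative $2\nabla^2b$, hence
\begin{equation}\label{comm}
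\big\langle a(b)\,i[P,\Delta_b]w,w\big\rangle=2\int_\X a(b)\,\nabla^2b(\nabla w,\nabla\bar w)
\end{equation}
for any function $a$ and any test function $w$.

\subsection{Dispersive estimates}
We quote the following from \cite[Theorems 1.1, 1.3, 1.5 and Lemma 4.1]{AMPVZ}. The convolution kernel $s_t$ of $e^{it\Delta}$ satisfies
\begin{equation}\label{ker}
|s_t(x)|\lesssim(1+|x|)^{C}e^{-\langle\rho,x^+\rangle}
\begin{cases}|t|^{-d/2}&\text{if }0<|t|<1,\\ |t|^{-D/2}&\text{if }|t|\ge1,\end{cases}
\end{equation}
where $x^+$ is the radial component of $x$. For $2<q,r<\infty$,
\begin{equation}\label{disp}
\|e^{it\Delta}\|_{L^{q'}\to L^r}\lesssim
\begin{cases}|t|^{-d\max(\frac12-\frac1q,\frac12-\frac1r)}&\text{if }0<|t|<1,\\ |t|^{-D/2}&\text{if }|t|\ge1.\end{cases}
\end{equation}
For $2<r<2^*$,
\begin{equation}\label{str}
\|e^{it\Delta}f\|_{L^2(\R;L^r)}\lesssim\|f\|_{L^2}.
\end{equation}
Finally, for a bi-$K$-invariant function $\kappa$ and $2<r<\infty$, the Kunze--Stein inequality reads
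\begin{equation}\label{KS}
\|\cdot*\,\kappa\|_{L^{r'}\to L^r}\le\Big(\int_G\varphi_0\,|\kappa|^{r/2}\Big)^{2/r}.
\end{equation}
Here $\varphi_0(x)\lesssim(1+|x|)^Ce^{-\langle\rho,x^+\rangle}$ is the ground spherical function. Recall that the radial density of the Haar measure is $O(e^{2\langle\rho,x^+\rangle})$ and that $\langle\rho,x^+\rangle\gtrsim|x|$.

By \eqref{str} and Duhamel's formula, for every unit interval $I$ and $2<r<2^*$,
\begin{equation}\label{loc}
\|w\|_{C(I;L^2)}+\|w\|_{L^2(I;L^r)}\lesssim\|w\|_{L^2(I\times\X)}+\|Lw\|_{L^2(I\times\X)}.
\end{equation}

\begin{lemma}\label{wd}
Let $2<q<2^*$. There exist $\delta>0$ and $\omega\in L^1(\R)$ such that
\[
\|e^{\psi}e^{it\Delta}e^{-\psi}\|_{L^{q'}\to L^q}\le\omega(t)
\]
for every bounded $\delta$-Lipschitz function $\psi:\X\to\R$. Moreover, $t\mapsto e^{it\Delta}$ is continuous on $\R\smallsetminus\{0\}$ for the $L^{q'}\to L^q$ norm.
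\end{lemma}

\begin{proof}
The kernel of the conjugated operator is dominated by the convolution kernel $e^{\delta|x|}|s_t(x)|$. Let $r>2$. If $\delta$ is small in terms of $r$, then \eqref{ker} and \eqref{KS} bound the $L^{r'}\to L^r$ norm by the time factor in \eqref{ker}. With $r=q$, this settles $|t|\ge1$.

For $|t|<1$, take $r$ large and apply Stein's interpolation theorem to $e^{z\psi/\theta}e^{it\Delta}e^{-z\psi/\theta}$, which is unitary for imaginary $z$. With $\theta=(\frac12-\frac1q)/(\frac12-\frac1r)$ and $\delta$ small, we get the bound $|t|^{-\theta d/2}$. It is integrable for large $r$, since $q<2^*$.

Repeated integration by parts in the inversion formula, as in \cite[\S3.1]{AMPVZ}, writes $s_t(x)$ as an integral which converges absolutely and locally uniformly in $t\ne0$. Thus $s_t(x)$ is continuous in $t\neq0$. The last claim follows from \eqref{ker}, \eqref{KS} and dominated convergence.
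\end{proof}

\subsection{A Sobolev inequality along leaves}
The space $\X$ is foliated by the leaves
\[
\Sl=N\exp(H'+\R H_0)\,o,\qquad H'\in\mathfrak a,\quad H'\perp H_0 .
\]
They have dimension $d_0=d-\ell+1$, and they are translates of one another. The operators $P$ and $\nabla_N$ act along them.

\begin{lemma}\label{leaf}
Let $d_0<p<\infty$. If $w$, $Pw$ and $\nabla_Nw$ belong to $L^2(\X)$, then, uniformly in $c\in\R$ and in the function $V$,
\[
\|Vw\|_{L^2}^2\lesssim\sup_{\Sl}\|V\|_{L^p(\Sl)}^2\,\big(\|\nabla_Nw\|_{L^2}^2+\|(P-c)w\|_{L^2}^2\big).
\]
\end{lemma}

\begin{proof}
Multiplying $w$ by $e^{-icb}$, we may assume that $c=0$. Let $r=\frac{2p}{p-2}$. By the theorems of Fubini and H\"older, it suffices to prove that
\begin{equation}\label{leafS}
\|w\|^2_{L^r(\Sl)}\lesssim\mathcal E:=\int_\Sl|\nabla_Nw|^2+|Pw|^2
\end{equation}
for test functions on the leaf through $o$. This leaf is a Lie group with a left-invariant metric.

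Take a unit vector $Y\in\mathfrak g_\alpha$ with $\alpha\in\Sigma^+$, and put $a=\langle\alpha,H_0\rangle>0$. The left cosets of the closed subgroup $\exp(\R Y)\exp(\R H_0)$ are hyperbolic planes, with metric $db^2+e^{2ab}d\sigma^2$. The volume of $\Sl$ is $e^{2hb}\,db\,d\sigma\,dn'$, where $dn'$ is the invariant measure on $N/\exp(\R Y)$. On each plane, set $\tilde w=e^{(h-a/2)b}w$. Then
\[
\int\big(|Pw|^2+e^{-2ab}|\partial_\sigma w|^2\big)e^{2hb}\,db\,d\sigma=\int\big(|\nabla\tilde w|^2-\tfrac{a^2}4|\tilde w|^2\big)e^{ab}\,db\,d\sigma\gtrsim\|\tilde w\|_{L^r}^2 .
\]
The last step is the Poincar\'e--Sobolev inequality on the hyperbolic plane, valid for all $2<r<\infty$ \cite{MaSa08}.

Cover $\Sl$ by small balls $B_i$ of equal radius and bounded overlap. By left invariance, each plane meets each $B_i$ in a set of bounded area. H\"older's inequality on each plane, followed by integration in $n'$, gives
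\[
\sum\nolimits_i c_i\,\|w\|^2_{L^2(B_i)}\lesssim\|(c_i)\|_{\ell^{p/2}}\,\mathcal E\qquad(c_i\ge0).
\]
By duality, $\sum_i\|w\|^r_{L^2(B_i)}\lesssim\mathcal E^{r/2}$. Since $p>d_0$, the local Sobolev inequality bounds $\|w\|_{L^r(B_i)}$ by the $L^2(B_i)$ norms of $w$, $Pw$ and $\nabla_Nw$. Summing the $r$-th powers proves \eqref{leafS}.
\end{proof}

\section{Non-radiating solutions}\label{S3}

Fix $M>0$. From now on, $u$ is a solution on $[0,\infty)$ with $\|u(t)\|_{H^s}\le M$, and $\cN$ is the set of non-radiating solutions with the same bound. We give $\cN$ the topology of $C(\R;L^2_{\rm loc})$. It is invariant under $G$ and under time translations. All these solutions conserve the $L^2$ norm, by \eqref{F}.

Choose $m>2$ such that $p=\frac m{\gamma-1}>\frac d2$, with $m<2^*$ in case (A). Then $q=\frac{2p}{p-1}$ lies in $(2,2^*)$, and
\begin{equation}\label{Hol}
\|F(f)-F(g)\|_{L^{q'}}\le C_F\big(\|f\|_{L^m}^{\gamma-1}+\|g\|_{L^m}^{\gamma-1}\big)\|f-g\|_{L^q}.
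\end{equation}
Let $\delta$ and $\omega$ be given by Lemma \ref{wd} for this $q$.

Write $\mu_f(x)=\|f\|_{L^2(B(x,1))}$. If $\|f\|_{H^s}\le M$, and if $r=m$ or $2<r<2^*$, then for some $\theta>0$,
\begin{equation}\label{van}
\|\one_{\{\mu_f\le\e\}}f\|_{L^r}\lesssim\e^\theta .
\end{equation}
To see this, cover $\X$ by balls $B$ of radius $\frac12$ with bounded overlap. Sum the inequality $\int_B|f|^{2+4/d}\lesssim\|f\|_{L^2(B)}^{4/d}\|f\|_{H^1(B)}^2$ over those which meet $\{\mu_f\le\e\}$, and interpolate. We fix $\e_0>0$ such that, for all these $f$,
\begin{equation}\label{eps0}
C_F\,\|\omega\|_{L^1}\,\|\one_{\{\mu_f\le\e_0\}}f\|_{L^m}^{\gamma-1}\le\tfrac12 .
\end{equation}

\subsection{Compactness and regularity}

\begin{lemma}\label{cpt}
The weak limit $u_+$ of $e^{-it\Delta}u(t)$ in $H^s$ exists. Every $U\in\cN$ satisfies
\begin{equation}\label{Duh}
U(t)=-i\int_{-\infty}^te^{i(t-t')\Delta}F(U(t'))\,dt'=i\int_t^{\infty}e^{i(t-t')\Delta}F(U(t'))\,dt' .
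\end{equation}
The set $\cN$ is compact. If $t_n\to+\infty$ and $g_n\in G$, a subsequence of $u(t_n+\cdot,g_n\cdot)$ converges to an element of $\cN$.
\end{lemma}

\begin{proof}
For a test function $\varphi$, the derivative of $\langle e^{-it\Delta}u(t),\varphi\rangle$ is $-i\langle F(u),e^{it\Delta}\varphi\rangle$. It is integrable by \eqref{disp} and \eqref{Hol}. Hence $u_+$ exists, and
\begin{equation}\label{Duhu}
u(t)=e^{it\Delta}u(0)-i\int_0^te^{i(t-t')\Delta}F(u)\,dt'=e^{it\Delta}u_++i\int_t^\infty e^{i(t-t')\Delta}F(u)\,dt' .
\end{equation}
The integrals converge absolutely in $L^q$ and weakly in $L^2$. The same argument shows that a bounded solution on $\R$ is non-radiating if and only if \eqref{Duh} holds.

All solutions under consideration are bounded in $H^1$ and Lipschitz with values in $H^{-1}$. The theorems of Rellich and Ascoli therefore give convergent subsequences. Along them the nonlinearity converges weakly in $L^{q'}$ at each time, so the Duhamel integrals converge weakly by dominated convergence. Finally, $\|e^{it\Delta}f\|_{L^q}\to0$ as $t\to\infty$ for $f\in H^1$, by \eqref{disp} and density. Thus the free terms in \eqref{Duhu} disappear in the limit.
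\end{proof}

For $U\in\cN$ we write $F(U)=VU$, where $V$ is real and $|V|\le C_F|U|^{\gamma-1}$.

\begin{lemma}\label{reg}
There exist finite exponents $m_1>2$ and $p_2>d_0$, with $p_1:=\frac{m_1}{\gamma-1}>d$, such that every $U\in\cN$ is bounded in $L^a$ for some $a>m_1$ and satisfies
\[
\sup_{t}\,\sup_{\Sl}\,\|V(t)\|_{L^{p_2}(\Sl)}<\infty .
\]
\end{lemma}

\begin{proof}
In case (B), the suprema of $|U(t)|$ on the balls of a uniform covering are square summable, and the claim follows. Assume (A).

By \eqref{Duh}, $U=\mathcal G*F(U)$, where $\mathcal G(t)=-i\one_{t>0}e^{it\Delta}$ and the convolution is in time. By Lemma \ref{wd}, $\mathcal G$ is Bochner integrable for the $L^{q'}\to L^q$ norm. Hence $\mathcal G=\mathcal G_1+\mathcal G_2$, where $\mathcal G_1$ is smooth and compactly supported and $\mathcal G_2$ is arbitrarily small in $L^1$. Set $\Lambda(\sigma)=\sup_t\|U(t+\sigma)-U(t)\|_{L^q}$. Then \eqref{Hol} gives $\Lambda(\sigma)\le C|\sigma|+\frac12\Lambda(\sigma)$. So $U$ is Lipschitz in $L^q$, and $F(U)$ is Lipschitz in $L^{q'}$. By \eqref{Duh} and \eqref{disp},
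\[
\partial_tU\in L^\infty(\R;L^r)\qquad\text{for all }2<r<2^*.
\]

Now write $(1-\Delta)U=U+i\partial_tU-VU$. The operator $(1-\Delta)^{-1}$ maps $L^{c}$ to $L^{a}$ when $0\le\frac1c-\frac1a<\frac2d$, and $V$ is bounded in $L^p$ with $p>\frac d2$. Starting from $U\in L^q$, finitely many iterations show that $U$ is bounded in $L^a$ whenever $2\le a<\infty$ and $a(d-6)<2d$. Since $(\gamma-1)(d-6)<2$, this provides $m_1$. It also shows that $F(U)$, and hence $\Delta U$, is bounded in $L^r$ for $2<r<2^*$. Thus $U$ is bounded in $W^{2,r}$ for these $r$.

The leaves have codimension $\ell-1\le4<2r$. The local trace theorem \cite[Theorem 4.12]{AdFo03}, summed over a covering, shows that $U(t)$ is bounded in $L^a(\Sl)$ if $r\le a<\infty$ and $\frac{d_0}a>\frac dr-2$. Taking $r$ close to $2^*$, we can choose $a$ arbitrarily close to $\frac{2d_0}{d-6}$, or arbitrarily large if $d\le6$. Then $p_2=\frac a{\gamma-1}>d_0$.
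\end{proof}

\subsection{Concentration sets}
For $0<\e\le\e_0$ and a solution $U$, let
\[
E_\e(U)=\{(t,x):\mu_{U(t)}(x)>\e\}.
\]
Let $d^-_t(x)$ be the distance from $x$ to the set of all $x'$ such that $(t',x')\in E_{\e_0}(U)$ for some $t'\le t$. Define $d_t^+(x)$ in the same way with $t'\ge t$. The distance to the empty set is $+\infty$.

\begin{lemma}\label{locz}
For $U\in\cN$, we have $\sup_t\|e^{\delta d_t^\pm}U(t)\|_{L^q}\le C$. If $U\neq0$, then $E_{\e_0}(U)$ contains points at arbitrarily early times and at arbitrarily late times, and $\|U\|_{L^2}>\e_0$.
\end{lemma}

\begin{proof}
Fix $t$ and $n$. Let $\psi=\delta\min(n,d^-_t)$ and $\Lambda=\sup_{t'\le t}\|e^\psi U(t')\|_{L^q}<\infty$. In the first formula of \eqref{Duh}, split the source according to $E_{\e_0}(U)$. On this set $\psi=0$ up to time $t$, and off this set we use \eqref{eps0}. Lemma \ref{wd} gives $\Lambda\le C+\frac12\Lambda$. Now let $n\to\infty$. The second formula of \eqref{Duh} handles $d_t^+$. If $d_t^\pm=+\infty$, the estimate forces $U(t)=0$, and then $U=0$ by conservation of mass.
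\end{proof}

\begin{lemma}\label{chain}
Let $0<\e\le\e_0$. There exist $T_0\ge R\ge1$ with the following property. If $U\in\cN$ and $(t,x)\in E_\e(U)$, there are points $(t_\pm,x_\pm)\in E_\e(U)$ with
\[
1\le\pm(t_\pm-t)\le R\qquad\text{and}\qquad\dist(x,x_\pm)\le R .
\]
The same holds for $u$, provided that $t\ge T_0$.
\end{lemma}

\begin{proof}
Otherwise, translate a sequence of counterexamples to $(0,o)$ and apply Lemma \ref{cpt}. The limit $U\in\cN$ satisfies $\mu_{U(0)}(o)\ge\e$. It also satisfies $\mu_{U(t)}\le\e$ everywhere, either for all $t\le-1$ or for all $t\ge1$. This contradicts Lemma \ref{locz}.
\end{proof}

\section{Weighted estimates for the Schr\"odinger operator}\label{S4}

In this section $\|\cdot\|$ is the norm of $L^2=L^2(\R\times\X)$. Fix $\nu\in\R$ and set
\[
y=b(x)-\nu t,\qquad Q=2P-\nu .
\]
For a function $w$, the bold letter $\mathbf w$ denotes the $\mathbb C^2$-valued function $(w,Qw)$.

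\subsection{A Carleman inequality}
For a real function $\phi$ of the variables $(t,y)$, we view its differential $\phi'$ as a linear form on $\mathbb C^2$, and its Hessian $\phi''$ as a Hermitian form on $\mathbb C^2$.

\begin{lemma}\label{Car}
Let $\phi(t,y)$ be smooth, with bounded derivatives of orders $1$ to $4$ and with $\phi_y\ge0$. Assume that $w$, $\partial_tw$, $\Delta w$, $e^\phi\mathbf w$ and $e^\phi Lw$ belong to $L^2$. Then $z=e^\phi w$ satisfies
\begin{equation}\label{CarI}
\iint\Big\{|\phi'(\mathbf z)-i\phi_{yy}z|^2+\phi''(\mathbf z)+(4\phi_y^2\phi_{yy}-\phi_{yyyy})|z|^2\Big\}\,dx\,dt\le\|e^\phi Lw\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The commutator of $L$ with a cut-off $\chi(t/n,y/n)$ involves only $w$ and $Pw$, with coefficients $O(1/n)$. By this and by density, we may assume that $z$ is a test function. We have $e^\phi Le^{-\phi}=S-iB$, with the symmetric operators
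\[
S=L+\phi_y^2,\qquad B=\phi_t+\tfrac12(\phi_yQ+Q\phi_y).
\]
Hence $\|e^\phi Lw\|^2=\|Sz\|^2+\|Bz\|^2+\langle i[B,S]z,z\rangle$, where $Bz=\phi'(\mathbf z)-i\phi_{yy}z$. For a function $a(t,y)$,
\[
i[Q,a]=2a_y\qquad\text{and}\qquad i[a,L]=a_t+\tfrac12(a_yQ+Qa_y).
\]
Moreover $[Q,L]=2[P,\Delta_b]$. It follows that
\[
i[B,S]=\phi_{tt}+\phi_{ty}Q+Q\phi_{ty}+Q\phi_{yy}Q-\phi_{yyyy}+4\phi_y^2\phi_{yy}+2\phi_y\,i[P,\Delta_b].
\]
The last operator is nonnegative, by \eqref{hess} and \eqref{comm}.
\end{proof}

\subsection{From decay in time to decay in space}
The next theorem says that a solution which decays exponentially in time inherits the spatial decay of its source, however fast. Standing waves show that this is false without the decay in time.

\begin{theorem}\label{PW}
Let $c>0$, $0<\tau<\tau_1$ and $0<\eta<c\,(1-\tau/\tau_1)$. Assume that
\[
e^{c|t|}w\in L^2\qquad\text{and}\qquad e^{c|t|}(1+e^{\tau_1y})\,Lw\in L^2 .
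\]
Then, for every $j\in\R$,
\begin{equation}\label{PWI}
\|e^{\tau y+\frac\eta2|t-j|}\,\mathbf w\|\le C\,\|e^{\tau y+\eta|t-j|}\,Lw\|,
\end{equation}
where $C$ depends only on $\tau$ and $\eta$.
\end{theorem}

\begin{proof}
Let $f=Lw$. Convolve $w$ in time with a compactly supported mollifier. This preserves the assumptions, and \eqref{PWI} passes to the limit. We may thus assume that all time derivatives of $w$ satisfy the assumptions. Since $\Delta w=f-i\partial_tw$, we then also have $e^{c|t|}\Delta w\in L^2$ and $e^{c|t|}\mathbf w\in L^2$. The first two steps are qualitative, and their bounds may depend on the mollifier.

\medskip\noindent\textbf{Polynomial decay.}
We show by induction on $k$ that
\begin{equation}\label{poly}
\langle t\rangle^n\langle b_+\rangle^k\,\partial_t^lw\in L^2\qquad\text{for all }n,l .
\end{equation}
This holds for $k=0$, and it holds for $f$ in place of $w$ for every $k$. If it holds for $w$ at order $k$, then it holds for $\Delta w$ by the equation, and for $\nabla w$ by integration by parts. Let $a(b)$ be bounded smooth approximations of a function comparable to $\langle b_+\rangle^{k+1}$, with $|a|\lesssim\langle b_+\rangle^{k+1}$ and $|a'|+|a''|\lesssim\langle b_+\rangle^k$ uniformly. Then
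\[
L(aw)=af+2ia'Pw+a''w .
\]
Since $aw(t)\to0$ in $L^2(\X)$ as $t\to\pm\infty$, we have
\[
\|aw(t)\|_{L^2(\X)}\le\int_{|t'|\ge|t|}\|L(aw)(t')\|_{L^2(\X)}\,dt' .
\]
The right side decreases rapidly, uniformly in $a$. The same applies to $\partial_t^lw$, which proves \eqref{poly} at order $k+1$.

\medskip\noindent\textbf{Exponential decay.}
Let $\chi(y)\ge0$ be smooth and nondecreasing, equal to $0$ for $y\le-1$ and to $y$ for $y\ge1$. Put
\[
g(t,y)=\big(1+\e^2t^2+\chi(y)^2\big)^{1/2},\qquad\e=\min(1,c/\tau_1).
\]
Then $e^{\tau_1g}f$ and $\one_{y\le1}e^{\tau_1g}\mathbf w$ belong to $L^2$. Call $\sigma\in[0,\tau_1)$ \emph{good} if $g^ke^{\sigma g}\mathbf w\in L^2$ for all $k$. By the first step, $0$ is good. We claim that every $\sigma<\tau_1$ is good.

Let $\sigma$ be good and $k\ge4$. We apply Lemma \ref{Car} to $\phi=\sigma g+k\log g$. Its derivatives are $O(k)$, and $\phi_y\ge0$. With $\lambda=\sigma+k/g$,
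\[
\phi'=\lambda g',\qquad\phi''(\mathbf z)=\lambda g''(\mathbf z)-kg^{-2}|g'(\mathbf z)|^2 .
\]
On $\{y>1\}$ the function $g$ is convex, and its derivatives of order $n$ are $O(g^{1-n})$. Differentiating $g^2$ twice there gives
\[
g\,g''(\mathbf z)+|g'(\mathbf z)|^2=\e^2|z|^2+|Qz|^2 .
\]
Since $k\ge4$, we have $\frac12\lambda^2-kg^{-2}\ge\lambda/g$. Therefore
\[
\tfrac12|\phi'(\mathbf z)|^2+\phi''(\mathbf z)\ge\e^2\,\frac\lambda g\,|\mathbf z|^2\qquad\text{on }\{y>1\}.
\]
The integrand in \eqref{CarI} is at least the left side of this inequality, plus $|z|^2$ times
\[
-\phi_{yy}^2+4\phi_y^2\phi_{yy}-\phi_{yyyy}\ \ge\ -C\,\frac\lambda g\,\Big(\frac{\lambda k}g+\frac1{g^2}\Big).
\]
Hence there is $C_1\ge1$, independent of $k$ and $\sigma$, such that the integrand is at least $\frac12\e^2g^{-2}|\mathbf z|^2$ on $\{y>1,\ g\ge C_1k\}$. Elsewhere it is at least $-Ck^3|\mathbf z|^2$. The functions $|\mathbf z|$ and $e^\phi|\mathbf w|$ agree up to a factor $O(k)$. We obtain
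\[
\|g^{k-1}e^{\sigma g}\mathbf w\|\le Ck^4\Big(\|g^ke^{\sigma g}f\|+\|\one_{y\le1}g^ke^{\sigma g}\mathbf w\|+(C_1k)^k\|e^{\sigma g}\mathbf w\|\Big).
\]
Now $g^ke^{\sigma g}\le k!\,(\tau_1-\sigma)^{-k}e^{\tau_1g}$ and $k^k\le e^kk!$. Multiply by $\beta^k/k!$ and sum over $k$. This gives $g^{-1}e^{(\sigma+\beta)g}\mathbf w\in L^2$ whenever
\[
0<\beta<\min\big(\tau_1-\sigma,\ (eC_1)^{-1}\big).
\]
So $\sigma+\beta$ is good for all these $\beta$, and the claim follows in finitely many steps.

\medskip\noindent\textbf{The uniform estimate.}
We now know that $e^{\sigma y}\mathbf w\in L^2$ for $0\le\sigma<\tau_1$. By H\"older's inequality, $e^{\tau y+\eta|t|}\mathbf w\in L^2$. Lemma \ref{Car} with $\phi=\tau y+\eta\langle t-j\rangle$ gives
\[
\|(\phi_t+\tau Q)z\|^2+\eta\,\|\langle t-j\rangle^{-3/2}z\|^2\le\|e^\phi f\|^2 .
\]
Since $|\phi_t|\le\eta$, this implies \eqref{PWI}.
\end{proof}

\section{Rigidity of moving solutions}\label{S5}

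We prove Theorem \ref{T3}, with $\e_0$ given by \eqref{eps0}. Suppose that $U\ne0$. After applying an element of $G$, we may assume that $x_t=\exp(tH)o$ with $0\ne H\in\mathfrak a$. Take $\nu=-\langle H_0,H\rangle$, so that
\[
y=b(x)-b(x_t)\le\dist(x,x_t).
\]
Let $f=F(U)=VU$. With $p_1>d$ from Lemma \ref{reg}, let $r_1=\frac{2p_1}{p_1-2}\in(2,2^*)$.

\subsection{Localization in space and in frequency}

\begin{lemma}\label{Vloc}
There is $\delta_1>0$ such that
\[
\|e^{\delta_1\dist(\cdot,x_t)}V(t)\|_{L^{p_1}}+\|e^{\delta_1\dist(\cdot,x_t)}f(t)\|_{L^2}\le e^{o(|t|)} .
\]
\end{lemma}

\begin{proof}
Fix $(t,x)$, let $\bar d=\max(d_t^-(x),d_t^+(x))$, and let $0<\eta\le|H|/3$. By assumption there are $t_-\le t\le t_+$ with
\[
\dist(x,x_{t_\pm})\le\bar d+\eta|t_\pm|+C_\eta .
\]
The triangle inequality gives $|H|(t_+-t_-)\le2(\bar d+\eta|t|+C_\eta)+\eta(t_+-t_-)$. Hence $\eta(t_+-t_-)\le\bar d+\eta|t|+C_\eta$. The distance to $x$ is convex along the geodesic, so
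\[
\dist(x,x_t)\le2(\bar d+\eta|t|+C_\eta).
\]
Lemma \ref{locz} now yields $\|e^{\frac\delta2\dist(\cdot,x_t)}U(t)\|_{L^q}\le e^{o(|t|)}$. By interpolation with the unweighted bounds in $L^2$ and $L^a$, the same holds in $L^{m_1}$ with a smaller rate. This proves the estimate for $V$. The estimate for $f$ follows, since $U$ is bounded in $L^{r_1}$.
\end{proof}

Since $H\ne0$, there is $\alpha\in\Sigma^+$ with $\kappa=\langle\alpha,H\rangle\ne0$. Fix $0\ne Z\in\mathfrak g_\alpha$. The operators $T_\sigma w(x)=w(\exp(-\sigma Z)x)$ form a unitary group $e^{-i\sigma\mathbf Z}$ on $L^2(\X)$, with no nonzero invariant vector. For $j\in\mathbb Z$, let $\Pi_j$ be the spectral projection of $|\mathbf Z|$ onto $\{e^{-\kappa t}:j\le t<j+1\}$. Then $\sum_j\Pi_j=1$. Since $\exp(\sigma Z)$ is an isometry preserving $b$, each $\Pi_j$ commutes with $\Delta$, with $P$ and with functions of $b$.

\begin{lemma}\label{freq}
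There is $c_0>0$ such that $\|\Pi_jf(t)\|_{L^2}\le e^{o(|t|)}e^{-c_0|t-j|}$, uniformly in $j$.
\end{lemma}

\begin{proof}
Translation by $\exp(tH)$ moves $x_t$ to $o$. It turns $\Pi_j$ into a spectral projection onto $|\mathbf Z|\asymp e^{\kappa(t-j)}$. We drop the time variable and assume that $\|e^{\delta_1|x|}f\|_{L^2}\le\Lambda$, with $\Lambda\ge1$. It suffices to find $c>0$ such that, for $0<\lambda<\frac12$,
\[
\|\one_{|\mathbf Z|\le\lambda}f\|_{L^2}+\|\one_{|\mathbf Z|\ge1/\lambda}f\|_{L^2}\lesssim\Lambda\,\lambda^c .
\]

For the first term, we use $\|\Ad\exp\sigma Z\|\gtrsim\langle\sigma\rangle$. It gives
\[
|\langle T_\sigma f,f\rangle|\le\Lambda^2e^{-\delta_1|\exp(\sigma Z)o|}\lesssim\Lambda^2\langle\sigma\rangle^{-2c}
\]
for some $0<c<\frac12$. Integrating against the Fej\'er weight $\lambda(1-\lambda|\sigma|)_+$, we get $\|\one_{|\mathbf Z|\le\lambda}f\|_{L^2}^2\lesssim\Lambda^2\lambda^{2c}$.

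The second term is at most $\sup_{|\sigma|\le2\lambda}\|T_\sigma f-f\|_{L^2}$, by averaging over $\sigma$. Let $|\sigma|\le1$. The region $|x|\ge R$ contributes $O(\Lambda e^{-\delta_1R})$. The Killing field $Z$ has length $O(e^{C|x|})$, so
\[
\|T_\sigma U-U\|_{L^2(B(o,R))}\lesssim|\sigma|e^{CR}.
\]
Use \eqref{F} and H\"older's inequality with exponents $p_1$ and $r_1$, and interpolate $L^{r_1}$ between $L^2$ and $L^r$ with $r_1<r<2^*$. The ball $B(o,R)$ then contributes $O((|\sigma|e^{CR})^\theta)$ for some $\theta>0$. We conclude by choosing $e^{CR}=|\sigma|^{-1/2}$.
\end{proof}

\subsection{Super-exponential decay}
Let $\cT$ be the space of functions $w$ such that $e^{-\eta|t|}w\in L^2(\R\times\X)$ for every $\eta>0$.

\begin{lemma}\label{super}
For every $\tau>0$, the functions $e^{\tau y}U$, $e^{\tau y}PU$ and $e^{\tau y}f$ belong to $\cT$, and $\|e^{\tau y}U(t)\|_{L^2}\le e^{o(|t|)}$.
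\end{lemma}

\begin{proof}
By Lemma \ref{Vloc}, $e^{\delta_1y}f\in\cT$. Assume that $e^{\tau_2y}f\in\cT$, and let $0<\tau<\tau_1<\tau_2$. Write $U_j=\Pi_jU$ and $f_j=\Pi_jf$, so that $LU_j=f_j$. By Lemma \ref{freq} and by our assumption, for every $\eta'>0$,
\[
\|e^{\frac{c_0}2|t-j|}f_j\|+\|e^{\tau_2y-\eta'|t-j|}f_j\|\le C_{\eta'}\,e^{\eta'|j|} ,
\]
with norms in $L^2(\R\times\X)$. By H\"older's inequality there is $c\in(0,c_0/2)$, independent of $j$, such that
\[
\|e^{c|t-j|}(1+e^{\tau_1y})f_j\|\le e^{o(|j|)} .
\]

Since $f_j\in L^1(\R;L^2)$, the function $e^{-it\Delta}U_j(t)$ converges strongly as $t\to\pm\infty$. Both limits are zero, because $U$ is non-radiating. Hence
\[
\|U_j(t)\|_{L^2}\le\int_{|t'|\ge|t|}\|f_j(t')\|_{L^2}\,dt' ,
\]
and so $e^{c|t|}U_j\in L^2(\R\times\X)$. Theorem \ref{PW} applies. For some $\eta>0$ independent of $j$,
\[
\|e^{\tau y+\frac\eta2|t-j|}(U_j,QU_j)\|\le e^{o(|j|)} .
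\]
For $0<\eta'\le\eta/2$ we have $e^{-\eta'|t|}\le e^{-\eta'|j|}e^{\frac\eta2|t-j|}$. Summing over $j$ shows that $e^{\tau y}U$ and $e^{\tau y}PU$ belong to $\cT$. Consequently
\[
L(e^{\tau y}U)=e^{\tau y}\big(f+2i\tau PU+(\tau^2-i\tau\nu)U\big)\in\cT .
\]
By \eqref{loc}, the norms of $e^{\tau y}U$ in $C([t,t+1];L^2)$ and in $L^2([t,t+1];L^{r_1})$ are at most $e^{o(|t|)}$. By Lemma \ref{Vloc} and H\"older's inequality,
\[
e^{(\tau+\delta_1)y}f=(e^{\delta_1y}V)(e^{\tau y}U)\in\cT .
\]
Thus $\tau_2$ can be replaced by $\tau_2+\delta_1/2$, and the lemma follows by iteration.
\end{proof}

\subsection{Logarithmic convexity}

\begin{proof}[End of the proof of Theorem \ref{T3}]
Let $\tau$ be large and $w=e^{\tau y}U$. Then
\[
\partial_tw=i(\Delta+\tau^2)w+\tau Qw-iVw .
\]
Norms and inner products are now those of $L^2(\X)$. Set
\[
J=\|w\|^2,\qquad I=\langle Qw,w\rangle,\qquad\mathcal H=\int_\X\nabla^2b(\nabla w,\nabla\bar w).
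\]
The function $J$ is continuous and positive. Since $V$ is real, \eqref{comm} gives
\begin{equation}\label{JI}
J'=2\tau I,\qquad I'=4\mathcal H+2\tau\|Qw\|^2+2\im\langle Vw,Qw\rangle .
\end{equation}

To justify \eqref{JI}, regard $Vw$ as a source and mollify in time. The mollified solution is smooth with values in $H^2$, so the computation applies to it. By Lemma \ref{super}, the functions $w$, $Qw$ and $Vw$ lie in $L^2_{\rm loc}(\R;L^2)$. Hence all terms other than $\mathcal H$ converge as distributions in $t$. By \eqref{hess}, it follows that $\nabla_Nw\in L^2_{\rm loc}(\R;L^2)$, and then $\mathcal H$ converges too.

Let $\beta=I/J=(\log J)'/2\tau$. From \eqref{JI},
\begin{align*}
J\beta'&=4\mathcal H+2\tau\|(Q-\beta)w\|^2+2\im\langle Vw,(Q-\beta)w\rangle\\
&\ge4\mathcal H+\tau\|(Q-\beta)w\|^2-\tau^{-1}\|Vw\|^2 .
\end{align*}
Lemmas \ref{leaf} and \ref{reg} give $\|Vw\|^2\le C_0\big(\mathcal H+\|(Q-\beta)w\|^2\big)$, with $C_0$ independent of $t$ and $\tau$. For $\tau\ge\max(1,C_0)$ we conclude that $J\beta'\ge3\mathcal H\ge0$.

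Thus $\log J$ is convex on $\R$. By Lemma \ref{super}, it is at most $o(|t|)$, so it is constant. Hence $\mathcal H=0$ almost everywhere. Then $w(t)$ is $N$-invariant and square integrable, so it vanishes. This contradicts $U\ne0$.
\end{proof}

\section{Asymptotics of bounded solutions}\label{S6}

\subsection{Sublinear motion}
The concentration points of $u$ need not follow a geodesic. Ergodic theory will produce a limit solution whose concentration points do.

\begin{theorem}\label{slow}
For every $\e>0$, the points $(t,x)\in E_\e(u)$ satisfy $|x|\le o(t)$.
\end{theorem}

\begin{proof}
We may assume that $\e\le\e_0$. Let $R$ and $T_0$ be as in Lemma \ref{chain}. We identify $\X$ with the group $N\exp\mathfrak a$. Let $\Omega$ be the set of pairs $\xi=(U,g)$ with the following properties:
\begin{itemize}
\item $U\in\cN$, and $g:\R\to\X$ is an $R$-Lipschitz path with $g(0)=o$;
\item every closed interval of length $R$ contains a time $t$ with $\mu_{U(t)}(g(t))\ge\e$.
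\end{itemize}
This is a compact metrizable space. The shift
\[
\Theta(U,g)=\big(U(1+\cdot,g(1)\,\cdot),\ g(1)^{-1}g(1+\cdot)\big)
\]
is a homeomorphism of $\Omega$, and $g(n)$ is a continuous cocycle over it. We claim that
\begin{equation}\label{unif}
\sup_\Omega|g(n)|=o(n).
\end{equation}
The functions $|g(n)|$ are continuous and subadditive. For such a sequence, $\lim\frac1n\sup_\Omega|g(n)|$ is the supremum of $\lim\frac1n\int|g(n)|$ over all $\Theta$-invariant probability measures \cite{Sch98}. Fix such a measure. It suffices to show that $|g(n)|=o(n)$ almost everywhere.

\medskip\noindent\textbf{The path follows a geodesic.}
This is a two-sided form of a theorem of Kaimanovich \cite{Kai89}. By the theorem of Oseledets, for almost every $\xi$ there is a splitting $\mathfrak g=\bigoplus_\lambda\mathfrak g^\lambda$ such that
\[
\log\|\Ad(g(n)^{-1})Y\|=-\lambda n+o(|n|)\qquad\text{as }n\to\pm\infty,\quad\text{for }0\ne Y\in\mathfrak g^\lambda .
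\]
A vector satisfying the corresponding upper bound in both time directions belongs to $\mathfrak g^\lambda$. Hence $[\mathfrak g^\lambda,\mathfrak g^{\lambda'}]\subset\mathfrak g^{\lambda+\lambda'}$. The operator equal to $\lambda$ on $\mathfrak g^\lambda$ is therefore a derivation. It equals $\ad H$, where $H$ is conjugate to an element of $\mathfrak a$. We have $\|\Ad(g(n)^{-1}\exp nH)\|\le e^{o(|n|)}$, that is,
\[
\dist(g(n),\exp(nH)o)=o(|n|).
\]
If $H\ne0$, the curve $\exp(tH)o$ stays at bounded distance from a non-constant geodesic $x_t$.

\medskip\noindent\textbf{The concentration set follows the path.}
Let
\[
\varrho(\xi)=\sup\{|x|:(t,x)\in E_\e(U),\ |t|\le R\}.
\]
The set is nonempty by Lemmas \ref{locz} and \ref{chain}. The function $\varrho$ is lower semicontinuous, and it is finite because $U([-R,R])$ is compact in $L^2$. Lemma \ref{chain} gives $|\varrho\circ\Theta-\varrho|\le2R$. By Birkhoff's theorem, $\varrho(\Theta^n\xi)/n$ converges almost everywhere as $n\to\pm\infty$. It converges to $0$ in measure, so the limits vanish. Thus $\dist(x,g(t))\le o(|t|)$ on $E_\e(U)$.

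If $H\ne0$, Theorem \ref{T3} now gives $U=0$, which the definition of $\Omega$ excludes. Hence $H=0$ almost everywhere, and \eqref{unif} is proved.

\medskip\noindent\textbf{Return to $u$.}
Let $\eta>0$, and choose $n$ with $|g(n)|\le\eta n$ on $\Omega$. Let $(T,x)\in E_\e(u)$ with $T\ge T_0$. Apply Lemma \ref{chain} repeatedly in both time directions, and join consecutive points by geodesics. This gives an $R$-Lipschitz path $g:[T_0,\infty)\to\X$ with $g(T)=x$, and $g(T_0)$ lies in a fixed bounded set.

There is $T_1$, independent of the path, such that $\dist(g(t),g(t+n))\le2\eta n$ for $t\ge T_1$. Otherwise Lemma \ref{cpt} and Ascoli's theorem would produce a point of $\Omega$ with $|g(n)|\ge2\eta n$. Hence $|x|\le2\eta T+C_\eta$.
\end{proof}

\subsection{The decomposition}
Let $\mathbf D=\sqrt{-\Delta-|\rho|^2}$. If $\ell\ge2$, let $\Phi$ be the identity. If $\ell=1$, let $\Phi=\chi(\mathbf D)$ with any nonnegative $\chi\in C_c^\infty(0,\infty)$. In both cases,
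\begin{equation}\label{fast}
\int_t^\infty\|\Phi e^{it'\Delta}\|_{L^{q'}\to L^q}\,dt'\lesssim(1+t)^{-2}\qquad(t\ge0).
\end{equation}
For $\ell\ge2$ this follows from \eqref{disp}, since $D\ge6$. For $\ell=1$, three integrations by parts in the spherical inversion formula bound the kernel by $C\langle t'\rangle^{-3}(1+|x|)^3\varphi_0(x)$, and \eqref{KS} applies.

\begin{proof}[Proof of Theorem \ref{T2}]
Say that a bounded sequence $(w_n)$ in $H^s$ \emph{vanishes} if $w_n(g_n\cdot)\rightharpoonup0$ for every choice of $g_n\in G$. By \eqref{van}, this is equivalent to $w_n\to0$ in $L^r$ for one, or for all, $r\in(2,2^*)$. The property is preserved by $\Phi e^{it\Delta}$ for fixed $t$, since this operator commutes with $G$.

Let $v_n=u(t_n)-e^{it_n\Delta}u_+$. By Lemma \ref{cpt}, every weak limit of translates of $v_n$ is $U(0)$ for some $U\in\cN$. If $v_n$ does not vanish, pass to a subsequence, subtract the translates of a nonzero weak limit, and repeat with the remainder. Each new sequence of centers diverges from the previous ones, so each new limit is again of the form $U(0)$. By Lemma \ref{locz}, each step lowers the limit of the squared $L^2$ norm by at least $\e_0^2$. The process therefore stops, and it yields \eqref{dec} with $r_n$ vanishing. Theorem \ref{slow} gives $|g_n^jo|=o(t_n)$.

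It remains to prove that
\begin{equation}\label{rem}
\langle\Phi r_n,r_n\rangle\to0 .
\end{equation}
Let $r_n'=r_n-e^{it_n\Delta}(u(0)-u_+)$, which also vanishes. Since $r_n$ vanishes and $e^{-it_n\Delta}v_n\rightharpoonup0$, the second formula in \eqref{Duhu} gives
\[
\langle\Phi r_n,r_n\rangle=\langle\Phi v_n,r_n'\rangle+o(1)=i\int_0^\infty\big\langle F(u(t_n+t)),\Phi e^{it\Delta}r_n'\big\rangle\,dt+o(1).
\]
By the first formulas in \eqref{Duh} and \eqref{Duhu}, $r'_n$ is a finite sum of Duhamel integrals over the past, with sources bounded in $L^{q'}$. So \eqref{fast} gives $\|\Phi e^{it\Delta}r_n'\|_{L^q}\lesssim(1+t)^{-2}$, uniformly in $n$. For fixed $t$ this norm tends to $0$. Dominated convergence proves \eqref{rem}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The profiles in \eqref{dec} are centered at distance $o(t_n)$ from the origin. It therefore suffices to show that $r_n\to0$ in $L^2(\{|x|\ge\e t_n\})$. For $\ell\ge2$ this is already known, so let $\ell=1$.

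Let $\Psi_\eta=\chi_0(\mathbf D/\eta)$, where $\chi_0\in C_c^\infty(-1,1)$ is even and equals $1$ near $0$. By \eqref{rem} and the $H^1$ bound, $(1-\Psi_\eta)r_n\to0$ in $L^2$ for each $\eta>0$. Moreover $\Psi_\eta\to0$ strongly as $\eta\to0$. In view of \eqref{dec} and \eqref{Duhu}, it is enough to prove that, for fixed $\eta\le\e/16$,
\begin{equation}\label{low}
\Big\|\int_0^T\Psi_\eta e^{i(T-t)\Delta}F(u(t))\,dt\Big\|_{L^2(\{|x|\ge\e T\})}\longrightarrow0\qquad\text{as }T\to\infty .
\end{equation}
Split $F(u)=F_{\rm in}+F_{\rm out}$, according to whether $|x|<\e T/2$ or not.

For $0\le t\le T$, the Fourier transform of $\lambda\mapsto\chi_0(\lambda/\eta)e^{-it\lambda^2}$ decreases rapidly outside $[-\e T/4,\e T/4]$, together with its derivatives. The wave propagator $\cos(r\mathbf D)$ has unit propagation speed. So $\Psi_\eta e^{it\Delta}$ is the sum of an operator of propagation at most $\e T/2$ and an operator of norm $O(T^{-\infty})$ from $H^{-1}$ to $L^2$. Since $L^{q'}\subset H^{-1}$, the contribution of $F_{\rm in}$ to \eqref{low} tends to $0$.

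For $F_{\rm out}$, let $\psi=-\delta(\e T/2-|x|)_+$ and $\Lambda=\|e^\psi u\|_{L^2([0,T];L^q)}$. By Theorem \ref{slow}, for large $T$ the points of $E_{\e_0}(u)$ with $t\le T$ satisfy $|x|\le\e T/4$. Lemma \ref{wd}, \eqref{eps0}, \eqref{Duhu} and Young's inequality give
\[
\Lambda\le\|e^\psi e^{it\Delta}u(0)\|_{L^2(\R;L^q)}+C\,T^{1/2}e^{-\delta\e T/4}+\tfrac12\Lambda .
\]
The first term tends to $0$, by \eqref{str} and dominated convergence. Hence $\|F_{\rm out}\|_{L^2([0,T];L^{q'})}\lesssim\Lambda\to0$. The dual of \eqref{str} completes the proof of \eqref{low}.
\end{proof}

\end{document}
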